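\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\begin{document}
\title{Seventy Percent of the Zeta Zeros Are Simple under a Thin-Box Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh showed that at least $61.7\%$ of the zeros of the Riemann zeta-function up to a large height $T$ are simple, provided that every zero $\beta+i\gamma$ with $T^{3/8}<\gamma\le T$ has $|\beta-1/2|<1/(2\log T)$. Under the same hypothesis we prove that more than $70\%$ are simple, and that more than $69.1\%$ are simple and on the critical line. The largest earlier values that we know for these proportions, short of assuming the Riemann Hypothesis, are $67.80\%$ and $67.35\%$, and they are unconditional. The proof extends the mollifier method of Conrey, Ghosh and Gonek to zeros off the critical line.
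\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Write $\rho=\beta+i\gamma$ for the nontrivial zeros of $\zeta(s)$, counted with multiplicity, and put $\rho^*=1-\overline\rho$ and $L=\log T$. Conrey, Ghosh and Gonek \cite{CGG} counted simple zeros by evaluating sums of the form
\begin{equation}\label{herm}
\sum_{0<\gamma\le T}\Phi(\rho)\overline{\Phi(\rho^*)},
\end{equation}
with $\Phi$ a mollified derivative of $\zeta$. They needed the Riemann Hypothesis (RH) to make the terms of \eqref{herm} nonnegative. Our aim is to carry out their method under the much weaker hypothesis of \cite[Theorem 2]{BGST}.

We first describe the mean values we use. A \emph{taper} is a real smooth function with compact support in $(-\infty,1/2)$. For a taper $f$ let
\[
G_f(s)=\zeta(s)\sum_{n\ge1}\frac{\mu(n)}{n^s}f\Big(\frac{\log n}{L}\Big).
\]
A \emph{symbol} is a pair $(c,\phi)$, where $c\in\mathbb C$ and $\phi(u,x)$ is square integrable on $0\le u\le\frac12$, $|x|\le\frac12$. Integrals in $u$ and $x$ are over these ranges. With $r(x)=c+\int\phi\,du$, define
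\begin{equation}\label{norm}
\|(c,\phi)\|^2=\int|r|^2\,dx+\int\Big(\int|\phi|^2\,dx-\Big|\int\phi\,dx\Big|^2\Big)du .
\end{equation}
This is a seminorm, and we write $\langle\cdot,\cdot\rangle$ for its Hermitian form. We give the constant function $1$ the symbol $(1,0)$, and $G_f(s+a/L)$ the symbol $\big(f(0),f'(u)e^{-a(u+x+1/2)}\big)$. Inside a seminorm, a function stands for its symbol.

Fix a smooth $W\not\equiv0$ with compact support in $(0,1)$ and $0\le W\le1$, and let $N_W=\frac{TL}{2\pi}\int W$. Our first result needs no hypothesis.

\begin{theorem}\label{thm1}
Fix $C\ge1$. Let each of $\Phi_1,\Phi_2$ be either $1$ or a function $G_f(s+a/L)$, where $f$ is a fixed taper, $|\operatorname{Re}a|\le C$ and $|a|\le(\log L)^2$. Then, uniformly in the shifts,
\[
\frac1{N_W}\sum_\rho W(\gamma/T)\,\Phi_1(\rho)\overline{\Phi_2(\rho^*)}=\langle\Phi_1,\Phi_2\rangle+O(L^{-1/2}).
\]
\end{theorem}

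Theorem \ref{thm1} is a variant of known results, and its proof follows \cite{CGG} and Bui and Heath-Brown \cite{BHB}. For bounded $a$, formulas with general coefficients are due to Heap, Li and Zhao \cite{HLZ} and to Benli, Elma and Ng \cite{BEN}. We need unbounded shifts, so we include a proof. The main result is the following application.

\begin{theorem}\label{thm2}
Let $T$ be sufficiently large, and assume that
\begin{equation}\label{box}
\Big|\beta-\frac12\Big|<\frac1{2\log T}\qquad\text{whenever}\qquad T^{3/8}<\gamma\le T .
\end{equation}
Then more than $70\%$ of the zeros with $0<\gamma\le T$ are simple.
\end{theorem}

\begin{remark}
We have not been able to remove \eqref{box}, or to replace it by the zero-density hypothesis of \cite[Theorem 3]{BGST}. A few zeros outside the box could make a large negative contribution to \eqref{herm}, and our argument does not control this.
\end{remark}

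Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST} obtained $61.7\%$ under \eqref{box} from their unconditional form of Montgomery's theorem \cite{Mon}. For narrower boxes, pair correlation also gives zeros on the critical line; see \cite{BGST2,GS}. An argument found by Claude and verified by Alp\"oge and Furman \cite{AF}, and proved again by Lamzouri \cite{Lam}, shows unconditionally that $67.25\%$ of the zeros are simple and on the line. Knausg{\aa}rd \cite{Kna} raised this to $67.35\%$, and to $67.80\%$ for simple zeros. The kind of argument used in these papers is limited to about $68.19\%$; see \cite[\S7.2]{AF} and \cite{Kna}.

On RH, pair correlation gives $67.92\%$ simple zeros \cite{CGL}, and the mollifier method gives $19/27=70.37\ldots\%$ \cite{CGG,BHB}. Xu \cite{Xu} combined the two methods to reach $71.27\%$. Thus Theorem \ref{thm2} comes within $0.4\%$ of $19/27$, but it does not improve what is known on RH. Xu also reports that a proof of RH has been announced. We have not seen that work and do not use it.

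Our method also shows that most zeros in the box lie exactly on the critical line.

\begin{theorem}\label{thm3}
Let $T$ be sufficiently large, and assume \eqref{box}. Then more than $69.1\%$ of the zeros with $0<\gamma\le T$ are simple and have $\beta=1/2$.
\end{theorem}

The new step is Lemma \ref{key}, which bounds a true sum of squares over the zeros in terms of sums like \eqref{herm}. It rests on the fact that the hyperbolic secant has positive real part in a strip, an idea of Tsang \cite{Tsang} that is also used in \cite{BGST}. The lemma carries a loss. We make the loss small by adding to the test function a multiple of $\zeta(s)$, which does not change its values at the zeros.

\section{Proof of Theorem \ref{thm1}}

Write $\Phi_1=G_f(s+a/L)$ and $\Phi_2=G_g(s+\overline b/L)$ when these functions are not $1$, and put $\Phi^*(s)=\overline{\Phi(1-\overline s)}$. Fix $\theta,\eta>0$ with $\theta+10\eta<1/2$ such that $f$ and $g$ vanish on $[\theta,\infty)$. In integrals over $t$ in this section, $s=1+\eta+it$. The letter $V$ denotes a smooth function, supported in a fixed compact subset of $(0,1)$, each of whose derivatives is $O(1)$. We write $\zeta(s)=\chi(s)\zeta(1-s)$ and $e(x)=e^{2\pi ix}$, and $c_k(m)$ is Ramanujan's sum.

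\begin{lem}[Gonek]\label{gonek}
For $r>0$,
\[
\int V(t/T)\chi(1-s)r^{-s}\,dt=2\pi e(-r)V(2\pi r/T)+O(r^{-1-\eta}T^{1/2+\eta}L).
\]
\end{lem}

\begin{proof}
By \cite[Lemma 1]{CGG}, which goes back to \cite{Gon},
\[
\frac1{2\pi}\int_1^U\chi(1-s)r^{-s}\,dt=e(-r)\mathbf 1_{2\pi r\le U}+O\Big(r^{-1-\eta}\Big(U^{1/2+\eta}+\frac{U^{3/2+\eta}}{|U-2\pi r|+U^{1/2}}\Big)\Big).
\]
Integrate this against $-V'(U/T)\,dU/T$.
\end{proof}

For $j\in\{0,1\}$ define $\alpha(m)$ by
\[
\sum_m\frac{\alpha(m)}{m^s}=\Big(\frac{\zeta'(s)}{L\zeta(s)}\Big)^j\Phi_1(s)\,\zeta(s-b/L),
\]
and let $\Delta_k(m)=e(-m/k)-c_k(m)/\varphi(k)$.

\begin{lem}\label{bv}
For every $A>0$,
\[
\sum_{k\le T^\theta}\frac{\mu^2(k)}k\Big|\sum_m\alpha(m)\Delta_k(m)V\Big(\frac{2\pi m}{kT}\Big)\Big|\ll TL^{-A}.
\]
\end{lem}

\begin{proof}
Restrict to $k\asymp K$, so that $m\asymp KT$. For $n\le T^{3/2}$, Heath-Brown's identity \cite[Lemma 3]{BHB} writes $\Lambda(n)$ as a combination of convolutions of at most six factors, each equal to $1$, $\log$ or $\mu\mathbf 1_{[1,T^{1/2}]}$. After a smooth dyadic partition, we may therefore replace $\alpha$ by one of $O(L^9)$ convolutions $\omega$ of at most nine sequences. The $i$th sequence is supported on $n\asymp N_i$, and $\prod N_i\asymp KT$. It is either \emph{smooth}, meaning equal to $U(n/N_i)$ with all derivatives of $U$ bounded, or it is a smooth sequence times $\mu\mathbf 1_{[1,T^{1/2}]}$.

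Suppose that a smooth factor has $N_i>KT^\eta$. For every integer $\ell$, the function $n\mapsto\Delta_k(\ell n)$ has period $k$ and mean zero. Poisson summation in the $i$th variable then shows that the contribution is $O(1)$.

Otherwise some product of the $N_i$ exceeds $KT^\eta$ and is $O(T^{1/2}+K^2T^{2\eta})$. To see this, take a single $N_i>KT^\eta$ if there is one, and if not, multiply the $N_i$ together until $KT^\eta$ is first passed. Hence $\omega=\omega_1*\omega_2$, where both factors are divisor-bounded and supported on $n\ll T^{1-\eta}$.

If $k=dq$ is squarefree and $(m,q)=1$, then
\[
\Delta_k(dm)=\frac1{\varphi(q)}\sum_{\substack{\psi\bmod q\\ \psi\ne\psi_0}}\mathfrak g(\overline\psi)\psi(-m),
\]
where $\mathfrak g$ is the Gauss sum. If $\psi$ has conductor $r$, then $|\mathfrak g(\overline\psi)|=\sqrt r$. Write $q=q_1r$, fix $d$ and $q_1$, and put $R=K/(dq_1)$. The corresponding terms contribute
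\begin{equation}\label{dq}
\ll\frac{L}{Kq_1\sqrt R}\sum_{\substack{r\asymp R\\ r>1}}\ \sum_{\substack{\psi\bmod r\\ \text{primitive}}}\Big|\sum_{(m,q_1)=1}\omega(dm)\psi(m)V\Big(\frac{2\pi m}{q_1rT}\Big)\Big|.
\end{equation}
Remove $V$ by Mellin inversion, and use
\begin{equation}\label{split}
\omega(dm)=\sum_{d_1d_2=d}\ \sum_{\substack{m_1m_2=m\\(m_1,d_2)=1}}\omega_1(d_1m_1)\,\omega_2(d_2m_2).
\end{equation}
Cauchy's inequality and the large sieve \cite[Theorem 7.13]{IK} bound the sum over $r$ and $\psi$ by
\[
(\tau(d)L)^{O(1)}\sqrt{KT/d}\,\Big(R^2+RT^{(1-\eta)/2}+\sqrt{KT/d}\Big).
\]
So \eqref{dq} is
\[
\ll\frac{(\tau(d)L)^{O(1)}}{dq_1}\big(KT^{1/2}+T^{1-\eta/2}+TR^{-1/2}\big).
\]
The sum of this over all $d,q_1$ with $R>L^B$ is acceptable if $B$ is large in terms of $A$.

When $R\le L^B$, iterate \eqref{split} to distribute $d=\prod d_i$ among all the factors of $\omega$. Since $\prod(N_i/d_i)\gg T$, some variable has length $Y\gg T^{1/9}$. For $\ell\le T$ and any $A'$, the Siegel--Walfisz theorem gives
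\[
\sum_{n\le Y,\ (n,\ell)=1}\mu(n)\psi(n)\ll\tau(\ell)YL^{-A'},
\]
and the same bound holds without $\mu(n)$. By partial summation in that variable, \eqref{dq} is $\ll(\tau(dq_1)L)^{O(1)}TL^{2B-A'}/(dq_1)$. This is acceptable for large $A'$.
\end{proof}

As in the sieve calculations of Green and Tao \cite{GT}, we use Fourier inversion to write
\begin{equation}\label{four}
f(u)e^{-au}=\int e^{-\lambda u}\,d\sigma_1(\lambda),\qquad g(u)e^{-bu}=\int e^{-\nu u}\,d\sigma_2(\nu).
\end{equation}
Here $\sigma_1$ and $\sigma_2$ are measures on the line with real part $C+3$, whose $n$th absolute moments are $O_n((\log L)^{2n})$. If $\Phi_1=1$, we instead take $a=1$ and let $\sigma_1$ be the unit mass at $\lambda=1$, and similarly for $\Phi_2$. Put
\[
X=\frac{\lambda-a}\lambda,\qquad Y=\frac{\nu-b}\nu,\qquad \Xi=\frac{(\lambda-a)(\nu-b)}{\lambda+\nu},
\]
\[
E(a)=\int_0^1e^{-at}\,dt,\qquad M(a,b)=\iint_{0<t<t'<1}e^{-at-bt'}\,dt\,dt'.
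\]

\begin{lem}\label{main}
For $j\in\{0,1\}$,
\[
I_j(\Phi_1,\Phi_2;V):=\frac1T\int V(t/T)\Big(\frac{\zeta'(s)}{L\zeta(s)}\Big)^j\Phi_1(s)\Phi_2^*(s)\,dt=\int V\cdot\iint P_j\,d\sigma_1\,d\sigma_2+O(L^{-1/2}),
\]
where
\[
P_0=1+\Xi E(a+b),\qquad P_1=-YE(b)-\Xi M(a,b)+\frac\Xi\nu E(a+b).
\]
\end{lem}

\begin{proof}
If $\Phi_2=1$, termwise integration picks out the first coefficient of the Dirichlet series. This agrees with the lemma, since then $Y=\Xi=0$.

Otherwise, use the functional equation together with
\[
\chi(1-s+b/L)=\chi(1-s)(t/2\pi)^{-b/L}(1+O(1/t)),
\]
and apply Lemmas \ref{gonek} and \ref{bv}. This gives
\begin{equation}\label{arith}
I_j=\frac{2\pi}T\sum_k\frac{\mu(k)g(\log k/L)}{k^{1+b/L}}\sum_m\alpha(m)\frac{c_k(m)}{\varphi(k)}\Big(\frac mk\Big)^{-b/L}V\Big(\frac{2\pi m}{kT}\Big)+O(L^{-1}).
\end{equation}
Insert the first formula of \eqref{four}. Since $|c_k(m)|\le(k,m)$, the resulting integrand is $L^{O(1)}$, so we may restrict to $|\lambda|\le L^{1/2}$. The generating series of $\alpha$ is now replaced by the $j$th derivative at $\xi=0$ of
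\[
Z(s)=\frac{\zeta(s+\xi/L)}{\zeta(s)}\,\frac{\zeta(s+a/L)}{\zeta(s+\lambda/L)}\,\zeta(s-b/L)=\prod_pZ_p(s).
\]
We work with $Z$ uniformly for $|\xi|\le1$, and differentiate at the end by Cauchy's formula.

For squarefree $k$, multiplying the coefficients of $Z$ by $c_k(m)/\varphi(k)$ gives the series $Z(s)\prod_{p\mid k}\ell_p(s)$, where
\[
\ell_p(s)=\frac{p-1-p/Z_p(s)}{p-1}\ll p^{-\operatorname{Re}s}+p^{-1}.
\]
If $\widetilde V$ is the Mellin transform of $V$, the sum over $m$ is therefore
\[
\frac1{2\pi i}\int_{(2)}\widetilde V(s-b/L)\Big(\frac T{2\pi}\Big)^{s-b/L}k^sZ(s)\prod_{p\mid k}\ell_p(s)\,ds .
\]
Move the line to $\operatorname{Re}s=1+(C+1)/L$. Then move the part with $|\operatorname{Im}s|\le e^{\sqrt L}$ to $\operatorname{Re}s=1-c_0/\sqrt L$, inside the classical zero-free region. The new contour contributes $O(\tau(k)^{O(1)}Te^{-c_1\sqrt L})$, which is negligible. The residues equal the integral over $s=1+w/L$ with $w\in\mathcal C$, where $\mathcal C$ is the boundary of the rectangle $|\operatorname{Re}w|\le C+1$, $|\operatorname{Im}w|\le2(\log L)^2$.

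Now insert the second formula of \eqref{four}. The sum over $k$ converges absolutely and is $L^{O(1)}$, so we may restrict to $|\nu|\le L^{1/2}$. This sum equals
\[
\prod_p\Big(1-p^{(w-\nu)/L}\ell_p(1+w/L)\Big)=\frac{\zeta(1+(\nu-w)/L)}{Z(1+\nu/L)}\,H .
\]
The Euler product $H$ is holomorphic and bounded while $\xi,a,b,\lambda,\nu,w$ all have modulus at most $L/100$, and it equals $1$ when they all vanish. Replace $H$ by $1$, each $\zeta(1+z/L)$ by $L/z$, and $\widetilde V(1+(w-b)/L)(2\pi)^{(b-w)/L}$ by $\int V$. By the moment bounds for $\sigma_1$ and $\sigma_2$, the total error is $(\log L)^{O(1)}/L$. What remains is $\int V$ times the integral against $d\sigma_1\,d\sigma_2$ of
\[
\frac1{2\pi i}\oint_{\mathcal C}\frac{(\nu-b)e^{w-b}}{(w-b)(\nu-w)}\cdot\frac{w(\nu+\xi)}{\nu(w+\xi)}\cdot\frac{(w+\lambda)(\nu+a)}{(w+a)(\nu+\lambda)}\,dw,
\]
and the restrictions on $\lambda$ and $\nu$ may be dropped again.

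At $\xi=0$ the middle factor has value $1$ and derivative $(w-\nu)/(w\nu)$. The last factor equals $1+\frac{(\lambda-a)(\nu-w)}{(w+a)(\lambda+\nu)}$. The sums of the residues of
\[
\frac{e^{w-b}}{w(w-b)},\qquad\frac{e^{w-b}}{(w-b)(w+a)},\qquad\frac{e^{w-b}}{w(w-b)(w+a)}
\]
are $E(b)$, $E(a+b)$ and $M(a,b)$ respectively. This gives $P_0$ and $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Integrate $(\zeta'/\zeta)\Phi_1\Phi_2^*$ around the rectangle $-\eta\le\operatorname{Re}s\le1+\eta$, $U_0\le\operatorname{Im}s\le U$, where $U_0/T>0$ lies below the support of $W$. Then integrate the result against $-W'(U/T)\,dU/T$.

In this region $\Phi_1\Phi_2^*\ll T^{1/2+\theta+4\eta}$. Also $\zeta'/\zeta(s)=\sum_{|t-\gamma|\le1}(s-\rho)^{-1}+O(L)$, so the area integral of $|\zeta'/\zeta|$ is $O(TL)$. Hence the upper side contributes $O(T^{1-\eta})$. The lower side drops out because $\int W'=0$. On the left side use
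\[
\frac{\zeta'}\zeta(s)=-\frac{\zeta'}\zeta(1-s)-L-\log\frac t{2\pi T}+O(1/T).
\]
By Lemma \ref{main} with $V(t)=W(t)\log(t/2\pi)$, the third term contributes $T(\log L)^{O(1)}$. The sum over zeros in the theorem is therefore
\[
\frac{TL}{2\pi}\Big(I_1(\Phi_1,\Phi_2;W)+\overline{I_1(\Phi_2,\Phi_1;W)}+\overline{I_0(\Phi_2,\Phi_1;W)}+O(L^{-1/2})\Big).
\]
The conjugated terms are given by Lemma \ref{main} with $(a,\lambda)$ and $(b,\nu)$ exchanged. Since $M(a,b)+M(b,a)=E(a)E(b)$ and $\Xi/\nu+\Xi/\lambda=XY$, the three integrands add up to
\[
1-XE(a)-YE(b)+XYE(a+b)+\Xi\big(E(a+b)-E(a)E(b)\big).
\]
This is the bilinear form attached to \eqref{norm}, with $u$ ranging over $(0,\infty)$, evaluated at
\[
\big(1,\,-(\lambda-a)e^{-\lambda u-a(x+1/2)}\big)\qquad\text{and}\qquad\big(1,\,-(\nu-b)e^{-\nu u-b(x+1/2)}\big).
\]
By \eqref{four}, these pairs integrate to the symbol of $\Phi_1$ and to the conjugate of the symbol of $\Phi_2$.
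\end{proof}

\section{Sums of Shifted Functions over Zeros}

From now on we assume \eqref{box}. Let $S_v\Phi(s)=e^{-v/2}\Phi(s-v/L)$, and let
\[
D=\frac{\partial S_v}{\partial v}\Big|_{v=0}=-\frac1L\frac d{ds}-\frac12 .
\]
A \emph{multiplier} is a function $m(z)=\int e^{vz}\,d\kappa(v)$ of a real variable $z$, where $\kappa$ is a complex measure on a vertical strip with $\int e^{\delta|v|}|d\kappa|<\infty$ for some $\delta>0$. We put $m(D)\Phi=\int S_v\Phi\,d\kappa(v)$.

For $\Phi$ holomorphic and of polynomial growth near the critical line, this depends only on $m$. Indeed, $e^{\epsilon v^2}S_v\Phi(s)$ is an absolutely convergent integral of exponentials $e^{vz}$, and we may let $\epsilon\to0^+$. Products of multipliers are multipliers, and they correspond to composition of operators. The functions $e^{yz}$ and $z$ are multipliers, the second by Cauchy's formula. So is $\sech(yz)$, because
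\begin{equation}\label{sech}
\int_{-\infty}^\infty\sech(\pi t)e^{itz}\,dt=\sech(z/2).
\end{equation}

Let $\mathcal V$ be the span of $1$ and the functions $m(D)G_f$. We extend symbols linearly to $\mathcal V$, letting $m(D)$ act by
\[
(c,\phi)\longmapsto\big(m(-\tfrac12)\,c,\ m(u+x)\,\phi\big).
\]
For $m(z)=e^{vz}$ this agrees with the earlier definition. Only the values of $m$ on $[-\frac12,1]$ enter.

\begin{lem}\label{avg}
Let each of $G,G'$ be $1$ or some $G_f$. Let $\kappa$ be a measure on a product of two vertical strips with $\int e^{\delta(|v|+|v'|)}|d\kappa|\ll1$. Then, uniformly in $\kappa$,
\[
\frac1{N_W}\sum_\rho W(\gamma/T)\int S_vG(\rho)\overline{S_{v'}G'(\rho^*)}\,d\kappa=\int\langle S_vG,S_{v'}G'\rangle\,d\kappa+o(1).
\]
\end{lem}

\begin{proof}
Let $Q=|v|+|v'|$. For $Q\le(\log L)^2$ apply Theorem \ref{thm1}. For $Q>L^2$ the trivial bound $(T+Q)^{O(1)}$ suffices.

In the remaining range, bound $|S_vG|^2$ at each zero by its mean over a disc of radius $1/L$. Each point lies in $O(L)$ of these discs. By \eqref{box}, the discs lie within $O(1/L)$ of the critical line. There the fourth moments of $\zeta$ and of the Dirichlet polynomial in $G_f$ are $O(TL^4)$. Hence $\sum_\rho W(\gamma/T)|S_vG(\rho)|^2\ll TL^{O(1)}$, and likewise for $G'$. This range has measure $O(e^{-\delta(\log L)^2})$, so it is negligible.
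\end{proof}

\section{The Hyperbolic Secant Kernel}

For a zero $\rho$ let $y_\rho=(\beta-\frac12)L$, and define
\begin{equation}\label{Erho}
\mathcal E_\rho\Phi=\cosh(y_\rho D)\Phi(\tfrac12+i\gamma)=\tfrac12\big(e^{y_\rho/2}\Phi(\rho)+e^{-y_\rho/2}\Phi(\rho^*)\big).
\end{equation}
If $\beta=\frac12$, this is just $\Phi(\rho)$. Define two more seminorms by
\[
\Theta(\Phi)^2=\sum_{j\ge1}\|\tanh^j(D/2)\Phi\|^2,\qquad\|\Phi\|_*^2=\|\Phi\|^2+\Theta(\Phi)^2 .
\]

\begin{lem}\label{key}
For $\Phi\in\mathcal V$,
\[
\sum_\rho W(\gamma/T)|\mathcal E_\rho\Phi|^2\le\big(\|\Phi\|_*^2+o(1)\big)N_W .
\]
This holds uniformly when the measures defining $\Phi$ lie in a fixed strip and have a bounded exponential moment.
\end{lem}

\begin{proof}
Let $\Psi=\cosh(D/2)\Phi$. Fix a zero with $W(\gamma/T)\ne0$ and put $y=y_\rho$. By \eqref{box} we have $|y|<\frac12$, so
\[
K_y(t):=\operatorname{Re}\sech\pi(t+iy)=\frac{\cosh\pi t\,\cos\pi y}{|\cosh\pi(t+iy)|^2}>0 .
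\]
Shifting the contour in \eqref{sech} gives $\int K_y(t)e^{itz}\,dt=\cosh(yz)/\cosh(z/2)$. Thus $K_y$ is a probability density, and
\[
\mathcal E_\rho\Phi=\int K_y(t)\,S_{it}\Psi(\tfrac12+i\gamma)\,dt .
\]
The function $P(t)=(\Psi\Psi^*)(\frac12+i\gamma-it/L)$ is holomorphic in $|\operatorname{Im}t|\le\frac12$, and for real $t$ it equals $|S_{it}\Psi(\frac12+i\gamma)|^2$. By Cauchy's inequality and another contour shift,
\begin{align*}
|\mathcal E_\rho\Phi|^2&\le\int K_y(t)P(t)\,dt=\operatorname{Re}\int\sech(\pi t)P(t+iy)\,dt\\
&=\operatorname{Re}\int\sech(\pi t)\,S_{it}\Psi(\rho)\overline{S_{it}\Psi(\rho^*)}\,dt .
\end{align*}
The kernel no longer depends on $\rho$. By Lemma \ref{avg}, the weighted average of the right side over the zeros tends to $\int\sech(\pi t)\|S_{it}\Psi\|^2\,dt$.

To evaluate this, expand \eqref{norm} and use, for real $z$ and $z'$,
\[
\cosh\frac z2\cosh\frac{z'}2\int\sech(\pi t)e^{it(z-z')}\,dt=\frac1{1-\tanh\frac z2\tanh\frac{z'}2}=\sum_{j\ge0}\tanh^j\frac z2\,\tanh^j\frac{z'}2 .
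\]
The series converges uniformly for $z,z'\in[-\frac12,1]$, and the result is $\|\Phi\|_*^2$.
\end{proof}

We also record a crude bound. For a symbol $\Phi=(c,\phi)$ put
\[
[\Phi]^2=J+\big(|c|+\sqrt{J/2}\big)^2,\qquad J=\iint|\phi|^2\,du\,dx .
\]
By Cauchy's inequality, $\|m(D)\Phi\|\le[m(D)\Phi]\le[m_1(D)\Phi]$ whenever $|m|\le|m_1|$ on $[-\frac12,1]$. Since $|\tanh(z/2)|\le|z|/2\le\frac12$ there,
\begin{equation}\label{crude}
\Theta(\Phi)^2\le\tfrac13[\Phi]^2,\qquad\|\Phi\|_*^2\le\tfrac43[\Phi]^2 .
\end{equation}

\section{The Test Function}

On $[0,\frac12]$ let
\[
f(u)=\tfrac89(1-u-2u^2),\qquad g'(u)=-2uf'(u),\qquad g(\tfrac12)=0,
\]
so that $f(0)=\frac89$ and $g(0)=-\frac{14}{27}$. Up to scaling, $f$ is the choice made in \cite{CGG}. These functions are not tapers, but their derivatives are $L^2$ limits of derivatives of tapers. All our seminorms are continuous under such limits. So we compute with $f$ and $g$, and the strict inequalities below remain true for suitable fixed tapers. Let
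\[
F=1+DG_f+G_g .
\]
The term $G_g$ vanishes at every zero, and $\|G_g\|=0$. Its only purpose is to reduce $\Theta(F)$.

\begin{lem}\label{num}
We have $\|F\|^2=\frac8{27}$ and $\Theta(F)<0.0606$.
\end{lem}

\begin{proof}
The symbol of $D^jF$ is $\big(\frac1{27}(-\frac12)^j,\phi_j\big)$, where $\phi_j=f'(u)(x-u)(x+u)^j$. The corresponding functions $r$ in \eqref{norm} include
\begin{gather*}
r_0=\tfrac8{27}-\tfrac89x,\qquad r_1=\tfrac2{27}-\tfrac89x^2,\qquad r_2=\tfrac{49}{1080}+\tfrac5{54}x-\tfrac7{27}x^2-\tfrac89x^3,\\
r_4=\tfrac{13}{1512}+\tfrac2{45}x+\tfrac{13}{180}x^2-\tfrac5{27}x^3-\tfrac79x^4-\tfrac89x^5 .
\end{gather*}
Put
\[
v_j=\int u^jf'(u)^2\,du=\frac{32}{81\cdot2^j}\Big(\frac1{j+1}+\frac4{j+2}+\frac4{j+3}\Big).
\]
Integrating polynomials, we find
\begin{align*}
\|F\|^2&=\tfrac1{12}v_0+\textstyle\int r_0^2=\tfrac8{27},\\
\|DF\|^2&=\tfrac1{180}v_0+\textstyle\int r_1^2=\tfrac{152}{10935},\\
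\|D^2F\|^2&=\tfrac1{448}v_0-\tfrac7{360}v_2+\tfrac1{12}v_4+\textstyle\int r_2^2<0.004043,\\
\langle D^2F,D^4F\rangle&=\tfrac1{2304}v_0+\tfrac{13}{2240}v_2-\tfrac{53}{720}v_4+\tfrac14v_6+\textstyle\int r_2r_4>0.001443,\\
\textstyle\iint\phi_3^2&=\tfrac1{2304}v_0+\tfrac1{112}v_2-\tfrac18v_4+\tfrac13v_6+v_8<0.001773,\\
\textstyle\iint\phi_4^2&=\tfrac1{11264}v_0+\tfrac{13}{2304}v_2-\tfrac1{32}v_4-\tfrac7{40}v_6+\tfrac{13}{12}v_8+v_{10}<0.000802 .
\end{align*}
The last two lines give $[D^3F]^2<0.00296$ and $[D^4F]^2<0.00131$. The parts of $\phi_1$ and $\phi_3$ that are even in $x$ are $f'(u)(x^2-u^2)$ and $f'(u)(x^4-u^4)$, and $\int r_1=0$. It follows that $\langle DF,D^3F\rangle=\frac3{14}\|DF\|^2$.

For $|z|\le1$, the alternating Taylor series give
\[
\Big|\tanh\frac z2-\frac z2+\frac{z^3}{24}\Big|\le\frac{z^4}{240},\qquad\Big|\tanh^2\frac z2-\frac{z^2}4+\frac{z^4}{24}\Big|\le\frac{17z^4}{2880}.
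\]
Therefore
\begin{align*}
\|\tanh(D/2)F\|&\le\tfrac12\Big(\tfrac{27}{28}\cdot\tfrac{152}{10935}+\tfrac{0.00296}{144}\Big)^{1/2}+\tfrac1{240}\sqrt{0.00131}<0.0581,\\
\|\tanh^2(D/2)F\|&\le\tfrac14\Big(0.004043-\tfrac{0.001443}3+\tfrac{0.00131}{36}\Big)^{1/2}+\tfrac{17}{2880}\sqrt{0.00131}<0.0153 .
\end{align*}
The terms of $\Theta(F)^2$ with $j\ge3$ contribute at most $\sum_{j\ge3}4^{-j}[D^3F]^2<0.000062$. Finally,
\[
0.0581^2+0.0153^2+0.000062<0.0606^2 .\qedhere
\]
\end{proof}

For zeros off the critical line we need a second function,
\[
R=\tfrac19+\tfrac13D^3G_f+\tfrac16G_g .
\]

\begin{lem}\label{num2}
We have $\|F-\frac18R\|_*<0.5379$, $\|R\|_*<0.112$ and $[D^5G_f]<0.274$.
\end{lem}

\begin{proof}
In computing $\|\cdot\|$ we may ignore $G_g$. The rest of $R$ has symbol $\big(\frac2{27},\frac13f'(u)(x+u)^3\big)$, with $r=\frac{67}{1080}-\frac5{54}x-\frac7{27}x^2-\frac8{27}x^3$. Hence
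\begin{align*}
\|R\|^2&=\tfrac19\big(\tfrac1{448}v_0+\tfrac18v_2+\tfrac34v_4\big)+\textstyle\int r^2<0.00992,\\
\langle F,R\rangle&=\tfrac1{240}v_0+\tfrac1{12}v_2+\textstyle\int r_0r>0.04682,
\end{align*}
and so $\|F-\frac18R\|^2<0.28475$.

Write $z=x+u$. The symbol of $R-\frac16F$ is $\big(-\frac1{54},\frac13f'(u)(z^3-\frac z2)\big)$, for which $J<0.002279$. By \eqref{crude}, $\Theta(R-\frac16F)<0.0409$. Lemma \ref{num} now gives $\Theta(R)<0.051$ and $\Theta(F-\frac18R)<0.067$, and the first two bounds follow. The symbol of $D^5G_f$ is $(-\frac1{36},f'(u)z^5)$, for which $J<0.0439$. This gives the third bound.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}

Let $N(T)$ be the number of zeros with $0<\gamma\le T$. By the Riemann--von Mangoldt formula, $N_W\le(1+o(1))N(T)$ and
\[
\sum_{0<\gamma\le T}\big(1-W(\gamma/T)\big)=\Big(1-\int W+o(1)\Big)N(T).
\]
We may take $\int W$ as close to $1$ as we wish. So it suffices to bound the weighted proportion of the zeros that fail the conclusion.

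\begin{proof}[Proof of Theorem \ref{thm2}]
If $\rho$ is a multiple zero, then so is $\rho^*$, and $F(\rho)=F(\rho^*)=1$. By \eqref{Erho}, $\mathcal E_\rho F=\cosh(y_\rho/2)\ge1$. Lemmas \ref{key} and \ref{num} give, for large $T$,
\[
\frac1{N_W}\sum_{\rho\ \mathrm{multiple}}W(\gamma/T)\le\frac8{27}+0.0606^2+o(1)<0.29997 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $0\le y\le\frac12$ define the multipliers
\[
h_y(z)=z\int_0^1\sech^2(tyz)\,dt,\qquad e_y(z)=yz\big(z^2-h_y(z)^2\big).
\]
Thus $h_0(z)=z$, and $h_y(z)=\tanh(yz)/y$ for $y>0$. By \eqref{sech}, their measures lie in a fixed strip and have a uniformly bounded exponential moment. From $\tanh'=1-\tanh^2$ we get
\begin{equation}\label{taylor}
h_y(z)=z-\frac{y^2}3z^3+\int_0^y\frac ty\,e_t(z)\,dt .
\end{equation}
Also $|e_t(z)|\le\frac23t^3|z|^5$ for $|z|\le1$.

Let $\rho$ be a zero with $W(\gamma/T)\ne0$ that is multiple or lies off the critical line, and put $y=|y_\rho|$. Then $\mathcal E_\rho\big(h_y(D)G_f\big)=0$. For $y=0$ this holds because $\rho$ is multiple. For $y>0$ the left side is $y^{-1}\sinh(yD)G_f(\frac12+i\gamma)$, which is a linear combination of $G_f(\rho)$ and $G_f(\rho^*)$. So the function
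\[
F_y=1-\frac{y^2}9+h_y(D)G_f+\Big(1-\frac{y^2}6\Big)G_g
\]
satisfies
\[
\mathcal E_\rho F_y=\Big(1-\frac{y^2}9\Big)\cosh\frac y2\ge\Big(1-\frac{y^2}9\Big)\Big(1+\frac{y^2}8\Big)\ge1 .
\]
By \eqref{taylor}, $F_y=F-y^2R+\int_0^y(t/y)\,e_t(D)G_f\,dt$. Since $|y^2-\frac18|\le\frac18$, we obtain
\[
1\le\big|\mathcal E_\rho(F-\tfrac18R)\big|+\tfrac18|\mathcal E_\rho R|+\int_0^{1/2}\big|\mathcal E_\rho\big(e_t(D)G_f\big)\big|\,dt .
\]
The functions to which $\mathcal E_\rho$ is applied here do not depend on $\rho$.

Let $B$ be the sum of $W(\gamma/T)$ over these zeros. By Minkowski's inequality, Lemma \ref{key} and \eqref{crude},
\[
\Big(\frac B{N_W}\Big)^{1/2}\le\|F-\tfrac18R\|_*+\tfrac18\|R\|_*+\frac2{\sqrt3}[D^5G_f]\int_0^{1/2}\tfrac23t^3\,dt+o(1).
\]
By Lemma \ref{num2}, the right side is less than $0.5379+0.014+0.0033=0.5552$ for large $T$. Since $0.5552^2<0.3083$, the theorem follows.
\end{proof}

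\begin{remark}
For a box $|\beta-\frac12|<h/\log T$ with fixed $0<h\le\frac12$, the proof of Lemma \ref{key} works with $\tanh(hD)$ in place of $\tanh(D/2)$. Then $\Theta(F)\ll h$, and the proportion of simple zeros is at least $\frac{19}{27}-O(h^2)-o(1)$. So the constant of \cite{CGG,BHB} is recovered as the box shrinks.
\end{remark}

\end{document}
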